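\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathbb X}\newcommand{\V}{\mathbb V}
\newcommand{\OB}{\mathcal O_B}\newcommand{\CC}{\mathcal C}\newcommand{\D}{\mathcal D}
\newcommand{\Zed}{\mathcal Z}\newcommand{\U}{\mathcal U}\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}\newcommand{\T}{\mathcal T}\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\mathfrak n}\newcommand{\oo}{\mathfrak o}\newcommand{\dd}{\mathfrak D}
\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\mult}{mult}
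\DeclareMathOperator{\Emb}{Emb}\DeclareMathOperator{\Div}{Div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Unitary cycles and the Shimura lift\\ for arbitrary imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sankaran identified the Shimura lift of the Kudla--Rapoport--Yang series of divisors, on the integral model of a Shimura curve, with an averaged and corrected series of unitary divisors. His theorem requires a quadratic field whose discriminant is divisible by $8$ and in which all primes of bad reduction are inert. We prove a Shimura lift formula for every imaginary quadratic field. For fields that embed in the quaternion algebra we prove a finer identity, with Eichler level structure, in which neither the average nor the correction appears.
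\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14G35, 11G18, 11F30.

\tableofcontents

\section{Introduction}

Kudla, Rapoport and Yang \cite{KRY} constructed a modular form of weight $3/2$ whose coefficients are `orthogonal' divisors on the integral model of a Shimura curve. It has a Shimura lift for each squarefree integer $t>0$. Sankaran \cite{San1} expressed this lift in terms of `unitary' divisors, modelled on those of \cite{KR2}, under two assumptions: $t$ is even, and every prime dividing the discriminant of the curve is inert in $k=\Q(\sqrt{-t})$. Together these exclude all curves of even discriminant. His formula also averages over the embeddings of $k$ in the quaternion algebra, and adds a rescaled cycle to each coefficient. In this paper we remove both assumptions. We also show that the unmodified series attached to a single embedding is already a Shimura lift.

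Let $B$ be an indefinite division quaternion algebra over $\Q$, with discriminant $D$ and maximal order $\OB$. For $N$ prime to $D$, let $\CC$ be the Shimura curve of level $N$ over $\Z$. Its points are abelian surfaces $A$ with an $\OB$-action and a subgroup $C$ of order $N^2$.

Let $\oo$ be an imaginary quadratic order. An \emph{orientation} of $\oo$ is a homomorphism $\mu\colon\oo\to\Z/N\times\prod_{p|D}\F_{p^2}$. The \emph{orthogonal cycle} $\Zed^o(\oo,\mu)$ is the locus where $\oo$ acts on $A$ with orientation $\mu$ (Definition \ref{orthDef}). For $N=1$ and $\oo=\Z[\sqrt{-n}]$, the sum of these cycles over $\mu$ is the divisor $\Zed^o(n)$ of \cite{KRY}. Fix a divisor $K$ representing the relative dualizing sheaf of the level one curve, pulled back to $\CC$. We have a scalar series (for $N=1$) and a vector-valued series,
\[
\Phi^o=-K+\sum_{n>0}\Zed^o(n)\,q^n,\qquad
\vec\Phi^o=-K+\sum_{\oo,\mu}\Zed^o(\oo,\mu)\,q^{|\mathrm{disc}\,\oo|}\,\mathfrak e_\mu ,
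\]
where the $\mathfrak e_\mu$ are formal symbols.

Next let $\phi\colon o_k\to\OB$ be an embedding, and let $\nn\subset o_k$ be an ideal with $o_k/\nn\simeq\Z/N$. These data determine an orientation $\mu$ of $o_k$. The \emph{unitary cycle} $\Zed(m,\phi,\nn)$ parametrizes $o_k$-linear maps $E\to A$ of norm $m$ that send $E[\nn]$ into $C$, where $E$ is an elliptic curve with an $o_k$-action. With $h$ the class number of $k$ and $w=|o_k^\times|$, set
\[
\Phi_{\phi,\nn}=-\frac hw\,K+\sum_{m>0}\Zed(m,\phi,\nn)\,q^m .
\]
We drop $\nn$ from the notation when $N=1$.

If a prime dividing $D$ splits in $k$, there is no embedding $\phi$, although the Shimura lift need not vanish. To cover all fields, we define for $N=1$ a cycle $\U(m)$ in which $E$ is replaced by an abelian surface with an action of $\OB\otimes o_k$ (Definition \ref{UDef}). Let $s$ be the number of primes dividing $D$ that split in $k$, let $D^-$ be the product of those that are inert, and put $m^*=m/\gcd(m,D^-)$. Define
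\[
\Phi^u=-\tfrac12L(0,\chi_D)\,K+2^{-1-s}\sum_{m>0}\big(\U(m)+\U(m^*)\big)\,q^m .
\]
Here $\chi$ is the quadratic character of $k$, and $\chi_D$ is $\chi$ made to vanish at the primes dividing $D$.

As in \cite{San1}, Shimura lifts are treated as operators on formal series. We write $Sh_t$ for the classical lift, and $Sh_\mu$ for the vector-valued lift modelled on that of Skoruppa and Zagier \cite{SZ}; see \S\ref{liftSec}.

\begin{mainthm}[see Theorems \ref{mainA} and \ref{mainB}]
Let $k=\Q(\sqrt{-t})$, where $t>0$ is any squarefree integer.

(a) For every $N$ and every pair $(\phi,\nn)$, we have $Sh_\mu(\vec\Phi^o)=\Phi_{\phi,\nn}$. Explicitly, with $o_f=\Z+fo_k$,
\[
\Zed(m,\phi,\nn)=\sum_{a|m}\chi(a)\,\Zed^o(o_{m/a},\mu)\quad\text{in }\Div(\CC),\text{ for all }m>0 .
\]

(b) Let $N=1$, and let $U_2$ be the operator $\sum b(m)q^m\mapsto\sum b(2m)q^m$. Then
\[
Sh_t(\Phi^o)=\begin{cases}\Phi^u,&t\equiv1,2\pmod4,\\ (U_2-\chi_D(2))\,\Phi^u,&t\equiv3\pmod 4.\end{cases}
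\]
If $s=0$, then $\U(m)=h^{-1}\sum_{[\phi]}\Zed(m,\phi)$, the sum being over the $\OB^\times$-conjugacy classes of embeddings.
\end{mainthm}

These are equalities of divisors over $\Z$, vertical components included. The theorem of \cite{San1} is the base change to $o_k$ of part (b), in the case where $t$ is even and $D^-=D$; see Remark \ref{compRmk} for the indexing. Comparing (a) with (b) explains the rescaled cycles. They compensate for the Euler factors at the inert primes dividing $D$, which $Sh_t$ omits and $Sh_\mu$ retains.

The proof compares multiplicities along each prime divisor. On the generic fibre this is a count of lattices, of the kind behind the Hecke relations for Heegner divisors in \cite{GKZ}. The main work concerns the vertical components at $p|D$, where $p$ may be $2$ and may ramify or split in $k$. We regard a local unitary cycle as a fibre of a correspondence $\T_r$ on the Drinfeld upper half-plane, which does not depend on $k$. Restricting $\T_r$ to graphs of automorphisms gives fixed point schemes, and these determine half of its multiplicities. A first order deformation argument gives the other half (Theorem \ref{Tthm}).

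Several local results are known. The local orthogonal cycles, and their description as fixed point schemes, are due to Kudla and Rapoport \cite{KR1}. For odd $p$, the local unitary cycles were determined in \cite{San1} in the inert case, and by He, Shi and Yang \cite{HSY1} in the ramified case. Also for odd $p$, He and Zhu \cite{HZ} have recently found equations for the isogeny loci on a product of two Drinfeld spaces, using the universal Hodge filtration. Our argument is independent of these last three computations and applies to all $p$.

We close with two applications. First, each $\Phi_\phi$ is a modular form of weight $2$ and level $D$ with values in the Chow group. This answers the question in the final remark of \cite{San1}; for modularity theorems on integral models of unitary Shimura varieties, see \cite{BHKRY,HSY2,Qiu}. Second, the identity in (a) is compatible with Green functions. The corresponding result for the averaged series is in the sequel \cite{San2}, under the assumptions of \cite{San1}. Our version is a formal identity of non-constant coefficients, and we do not prove modularity in the arithmetic Chow group.

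\subsection*{Notation}
\begin{itemize}
\item $\dd\subset\OB$ is the two-sided ideal with $\dd^2=D\OB$. Thus $\OB/\dd\simeq\prod_{p|D}\F_{p^2}$.
\item $k$ has discriminant $d_k$, ring of integers $o_k=\Z[\omega]$ and conjugation $a\mapsto a'$. We put $\chi_M(a)=\chi(a)$ if $(a,M)=1$, and $\chi_M(a)=0$ otherwise. Recall that $L(0,\chi)=2h/w$.
\item For $n\in\Z$, set $n_+=\max(n,0)$ and $\la n\ra=\lceil n/2\rceil_+$. Then
\begin{equation}\label{ceil}\la n\ra+\la n-1\ra=n_+ .\end{equation}
\end{itemize}

\section{Shimura curves and their special cycles}

Let $\CC_B$ be the stack over $\Z$ of abelian surfaces $A$ with an action $\iota$ of $\OB$, such that each $b\in\OB$ acts on $\Lie(A)$ with its reduced characteristic polynomial. It is regular, proper and flat of relative dimension one, and smooth over $\Z[1/D]$ \cite[Proposition 3.1.1]{KRY}.

Consider pairs $(A,C)$, where $C\subset A[N]$ is an $\OB$-stable finite locally free subgroup of order $N^2$. They form a stack that is finite over $\CC_B$, and \'etale over $\CC_B$ away from $N$. We let $\CC$ be the closure in this stack of the characteristic zero locus where $C$ is geometrically isomorphic to $(\Z/N)^2$. The ring $\mathcal R=\Z/N\times\OB/\dd$ acts on the subgroup $G=C\times A[\dd]$ of $A$.

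A finite morphism $\pi\colon\Zed^\sharp\to\CC$ with $\dim\Zed^\sharp\le1$ defines a divisor $\Zed$. Its multiplicity along a prime divisor $P$ is the length of $\pi_*\mathcal O_{\Zed^\sharp}$ at the generic point of $P$, computed on an \'etale chart. Embedded and isolated points do not contribute, in agreement with \cite{KRY,San1}. We always pass from a stack to its divisor by dropping the symbol $\sharp$.

\begin{definition}[Orthogonal cycles]\label{orthDef}
Let $\oo$ be an imaginary quadratic order and $\mu\colon\oo\to\mathcal R$ a ring homomorphism. The stack $\Zed^o(\oo,\mu)^\sharp$ parametrizes points $(A,C)$ of $\CC$ together with an action $j\colon\oo\to\End_{\OB}(A)$ such that $j(a)|_G=\mu(a)$ for all $a\in\oo$. For $N=1$, the stack $\Zed^o(\oo)^\sharp$ is defined by omitting the condition on $G$, and $\Zed^o(n)=\Zed^o(\Z[\sqrt{-n}])$.
\end{definition}

If $\mu$ is an orientation of $o_k$, we also write $\mu$ for its restriction to $o_f$.

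Let $\E$ be the stack over $\Z$ of elliptic curves with an $o_k$-action. The action on the Lie algebra defines a morphism $\E\to\Spec o_k$. This morphism is proper and \'etale, by the theory of complex multiplication and of canonical lifts \cite{Gro}. Each geometric fibre has $h$ points, each with $w$ automorphisms.

Given $\phi$, view $\OB$ as a right $o_k$-module through $\phi$, and put $A_E=\OB\otimes_{o_k}E$. Since $\Lie(A_E)=\OB\otimes_{o_k}\Lie(E)$, this is a point of $\CC_B$. It has a commuting action of $o_k$ through $E$. A map $y\colon E\to A$ that is $o_k$-linear with respect to $\iota\circ\phi$ extends uniquely to an $\OB$-linear map $\tilde y\colon A_E\to A$.

\begin{definition}[Unitary cycles]
For $m>0$, the stack $\Zed(m,\phi,\nn)^\sharp$ parametrizes tuples $(E,A,C,y)$, where $E$ is a point of $\E$, $(A,C)$ is a point of $\CC$, and $y\colon E\to A$ is an $o_k$-linear map. We require that $y(E[\nn])\subset C$ and that $\tilde y$ be an isogeny of degree $m^2$.
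\end{definition}

Let $\HH(m)$ be the stack of $\OB$-linear isogenies $(A_0,C_0)\to(A,C)$ of degree $m^2$ between points of $\CC$ that carry $C_0$ into $C$. We form fibre products with $\HH(m)$ using the source, and map the result to $\CC$ using the target. The morphism $E\mapsto(A_E,A_E[\nn])$ then gives
\begin{equation}\label{fibreProd}\Zed(m,\phi,\nn)^\sharp=\E\times_\CC\HH(m).\end{equation}
This suggests a definition that needs no embedding.

\begin{definition}\label{UDef}
Let $N=1$ and let $k$ be arbitrary. Let $\M$ be the reduced stack underlying $\Zed^o(o_k)^\sharp$, and set $\U(m)^\sharp=\M\times_\CC\HH(m)$.
\end{definition}

Thus $\U(m)^\sharp$ parametrizes vectors of norm $m$ in the hermitian $o_k$-modules $\Hom_{\OB}(A_0,A)$, with $A_0$ in $\M$. The norm is the square root of the degree.

\begin{remark}\label{compRmk}
In \cite{San1} the cycles are indexed by a hermitian form built from the canonical principal polarization of $A$. An $\OB$-linear isogeny of degree $m^2$ pulls this polarization back to $m$ times that of its source. So the value of that form on $y$ is $m$ times its value on the inclusion $E\to A_E$, which is a constant. The constant only affects the labelling. It is taken to be $t$ in \cite{San1}, so our index $m$ corresponds to the index $tm$ there. (A direct computation over $\C$ gives $2t$ for even $t$.)

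The stack in \cite{San1} consists of two copies of ours, with conjugate $o_k$-structures. Its divisor is therefore the base change of $\Zed(m,\phi)$ to $o_k$. $\diamond$
\end{remark}

\begin{proposition}\label{basic}
The stacks in the three definitions above are finite over $\CC$, and their generic fibres are \'etale over $\Q$. Their divisors have vertical components only at primes dividing $D$.
\end{proposition}

\begin{proof}
For the cycles $\Zed^o(n)$ this is \cite[\S3.4]{KRY}, in particular Proposition 3.4.5 there. If $\sqrt{-n}\in\oo$, then $\Zed^o(\oo)^\sharp$ and $\Zed^o(\oo,\mu)^\sharp$ are closed in the pullback of $\Zed^o(n)^\sharp$ to $\CC$, and open in it over $\Q$. This settles the orthogonal case.

The morphism $\HH(m)\to\CC\times\CC$ is unramified and satisfies the valuative criterion. It is of finite type because the isogenies multiply the canonical polarizations by $m$. Hence it is finite. Moreover, the source map is \'etale over $\Q$. The stacks $\E$ and $\M$ are proper and quasi-finite over $\Z$; for $\M$ at primes dividing $D$, see Proposition \ref{CMlocus} below. So the unitary stacks are finite over $\CC$, with \'etale generic fibres.

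Finally, if $o_k$ acts on $A_0$ by $j_0$ and $y\colon A_0\to A$ has degree $m^2$, then $m^2y\,j_0(\sqrt{d_k})\,y^{-1}$ is an endomorphism of $A$. The unitary stacks therefore lie over the image of $\Zed^o(m^4|d_k|)^\sharp$, which gives the last claim.
\end{proof}

The orientation attached to $(\phi,\nn)$ is
\[
\mu(a)=\big(a\bmod\nn,\ \phi(a')\bmod\dd\big).
\]
Let $\M_\mu$ be the closure of the generic fibre in $\Zed^o(o_k,\mu)^\sharp$. The following use of bimodules is familiar, cf.\ \cite{Rib,Phi}. We give the proof because ramified primes are allowed.

\begin{proposition}\label{serre}
The functor $E\mapsto(A_E,A_E[\nn])$ defines a finite morphism $\E\to\M_\mu$, which is an isomorphism over $\Q$.
\end{proposition}

\begin{proof}
Conjugation by a uniformizer of $B_p$ induces the Frobenius on the residue field. Hence right multiplication by $\phi(a)$ on $\dd^{-1}/\OB$ equals left multiplication by $\phi(a')$. So $A_E$ has orientation $\mu$ in characteristic zero. As $\E$ is flat over $\Z$, we obtain a morphism to $\M_\mu$. It is representable, proper and quasi-finite. Both generic fibres are \'etale, so it remains to compare complex points.

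Let $(A,C,j)\in\M_\mu(\C)$ and $H=H_1(A,\Z)$. Since $\nn$ kills $C$, comparing orders gives $C=A[\nn]$. We claim that $H_\ell\simeq\mathcal O_{B,\ell}$ as $\OB\otimes o_k$-modules for every $\ell$.

For $\ell\nmid D$, both modules correspond under Morita equivalence to a free $o_{k,\ell}$-module of rank one. For $\ell|D$, identify $H_\ell$ with $\mathcal O_{B,\ell}$ as a left module. Then $j(a)$ is right multiplication by $g^{-1}\phi(a)g$ for some $g\in B_\ell^\times$, and we may multiply $g$ on the left by $\phi(k_\ell^\times)$. If $\ell$ ramifies in $k$, we can make $g$ a unit in this way. If $\ell$ is inert, the orientation forces the reduced norm of $g$ to have even valuation, so again we can make $g$ a unit. This proves the claim.

The endomorphism ring of the bimodule $\OB$ is $o_k$. It follows that $\mathfrak a=\Hom_{\OB\otimes o_k}(\OB,H)$ is an invertible $o_k$-module and that $H=\OB\otimes_{o_k}\mathfrak a$. The complex structure on $H_\R$ commutes with $B$ and $j(k)$, so it lies in $j(k\otimes\R)$. Thus $A\mapsto\mathfrak a_\R/\mathfrak a$ is a quasi-inverse.
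\end{proof}

\section{Local cycles on Drinfeld space}

Throughout this section $p$ is a prime dividing $D$, possibly $p=2$. Let $\F=\overline\F_p$ and $W=W(\F)$. Write $\mathcal O_{B,p}=\Z_{p^2}[\Pi]$, where $\Pi^2=p$ and conjugation by $\Pi$ is the Frobenius of $\Z_{p^2}$. Fix an embedding $\Z_{p^2}\subset W$.

\subsection{The moduli space}

Fix a special formal $\mathcal O_{B,p}$-module $\X$ of height $4$ over $\F$. Let $\D$ be the formal scheme over $W$ that parametrizes special formal modules $(X,\iota)$ with an $\OB$-linear quasi-isogeny $\rho$ of height zero to $\X$, defined modulo $p$. We recall its structure from \cite[Chapters I and II]{BC} and \cite[\S1]{KR1}.

The covariant Dieudonn\'e module of a point of $\D(\F)$ has a $\Z/2$-grading $M=M_0\oplus M_1$, for which $\Pi$ and $V$ have degree one. The fixed space $\V$ of $V^{-1}\Pi$ on $M(\X)_0\otimes\Q$ is a plane over $\Q_p$, and $\End_{\OB}(\X)_\Q=\End(\V)$. By means of $\rho$, each point gives a chain of lattices
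\[
L_n=\Pi^nM_n\subset\V\otimes W,\qquad n\in\Z .
\]
Here $L_{n+1}\subset L_n$ has colength one, $L_{n+2}=pL_n$, and $L_0$ has the same volume as $M(\X)_0$. An index $n$ is \emph{critical} if $\Pi M_n=VM_n$. Equivalently, $L_n=\Lambda\otimes W$ for a lattice $\Lambda\subset\V$. Since $\Lie(X)=M/VM$ and $\Fil(X)=VM/pM$, we have the following statements about maps between lines:
\begin{equation}\label{crit}
\begin{aligned}
\Pi\colon\Lie_n\to\Lie_{n+1}\text{ is zero}&\iff n\text{ is critical},\\
\Pi\colon\Fil_n\to\Fil_{n+1}\text{ is zero}&\iff n+1\text{ is critical}.
\end{aligned}
\end{equation}

Drinfeld's theorem identifies $\D$ with the standard semistable model over $W$ of $\PP(\V)\setminus\PP(\V)(\Q_p)$. The identification is equivariant for the elements of $GL(\V)$ with unit determinant. The components $\PP_\Lambda$ of the special fibre are indexed by the homothety classes of lattices in $\V$. These are the vertices of the Bruhat--Tits tree, whose distance function we denote by $d(\cdot,\cdot)$. A point lies on $\PP_\Lambda$ if and only if its chain contains a multiple of $\Lambda\otimes W$.

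A point on exactly one component is called \emph{ordinary}; the other points are nodes, and correspond to the edges of the tree. The ordinary locus along $\PP_\Lambda$ is the formal projective line $\PP(\Lambda)_W$ with its $\F_p$-rational points removed. If $T$ is an affine coordinate on $\PP(\Lambda)$, the completed local ring of $\D$ at the node $T=0$ is $W[[T,T']]/(TT'-p)$.

An arbitrary $g\in GL(\V)$, with $r=\ord_p\det g$, acts on $\D$ by
\begin{equation}\label{action}
g\cdot(X,\iota,\rho)=(X,\ \iota\circ\mathrm{Ad}\,\Pi^r,\ \Pi^{-r}g\rho).
\end{equation}
This replaces the chain $(L_n)$ by $(gL_{n-r})$, so it carries $\PP_\Lambda$ to $\PP_{g\Lambda}$.

\subsection{Local orthogonal cycles}

For $g\in GL(\V)$, let $Z(g)\subset\D$ be the locus where $\rho^{-1}g\rho$ lifts to an endomorphism of $X$. Like all the lifting loci below, it is a closed formal subscheme \cite[Proposition 2.9]{RZ}. The next observation comes from \cite{KR1}.

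\begin{lemma}\label{fixed}
Suppose that $g+a$ has unit determinant for some $a\in\Z_p$. Then $Z(g)$ is the fixed point scheme of $g+a$. If $g\Lambda\not\subset\Lambda$, it contains no ordinary point of $\PP_\Lambda$. If $g\Lambda\subset\Lambda$, it is cut out on the ordinary locus along $\PP_\Lambda$ by the binary quadratic form $v\wedge gv$.
\end{lemma}

\begin{proof}
We have $Z(g)=Z(g+a)$, and an isogeny of height zero is an isomorphism. The remaining claims describe the fixed points of $g+a$ on a projective line.
\end{proof}

Fix an embedding $j\colon k_p\to\End(\V)$. The vertices stable under $j(o_k)$ form a subtree $\mathcal B_j$. It is a vertex, an edge or an apartment, according as $p$ is inert, ramified or split. Let $c_j(\Lambda)$ be the least $c\ge0$ with $p^cj(\omega)\Lambda\subset\Lambda$. For this $c$, the lattice $\Lambda$ is free of rank one over $\Z_p[p^c\omega]$, so the form $v\wedge p^cj(\omega)v$ is primitive on $\Lambda$. Moreover,
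\begin{equation}\label{cond}c_j(\Lambda)=d(\Lambda,\mathcal B_j).\end{equation}
Indeed, $\Z_p[p^c\omega]$ contains $p^co_{k,p}$ with cyclic quotient of order $p^c$. Conversely, a lattice at distance $d$ from $\mathcal B_j$ is stable under $p^dj(\omega)$.

\begin{proposition}\label{CMlocus}
The locus $Z(j(\omega))$ is a disjoint union of formal spectra of finite local $W$-algebras. Let $H(j)$ be obtained by dividing these algebras by their nilradicals.
\begin{enumerate}
\item[(i)] If $p$ is inert, $H(j)$ consists of two copies of $\Spf W$. They pass through ordinary points of the component indexed by $\mathcal B_j$.
\item[(ii)] If $p$ is ramified, $H(j)$ is the formal spectrum of a discrete valuation ring, quadratic over $W$. It passes through the node indexed by $\mathcal B_j$, and meets each of the two components there with multiplicity one.
\item[(iii)] If $p$ is split, $H(j)$ consists of the nodes indexed by the edges of $\mathcal B_j$.
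\end{enumerate}
In cases (i) and (ii), for each homomorphism $\nu\colon o_k\to\mathcal O_{B,p}/\Pi$, there is exactly one component $z_\nu$ of $H(j)$ on which $o_k$ acts on $X[\Pi]$ through $\nu$.
\end{proposition}

\begin{proof}
An $\F$-point lies on $Z(j(\omega))$ if and only if all members of its chain are stable under $j(o_k)$. In particular, every component through such a point is indexed by a vertex of $\mathcal B_j$. In case (iii), a stable lattice is the sum of its intersections with the two eigenlines, so it comes from a lattice in $\V$. The $\F$-points are then exactly the stated nodes. There are no points of characteristic zero: the Tate module would be free of rank one over $\mathcal O_{B,p}$, and a division algebra does not contain $\Q_p\times\Q_p$. This proves (iii).

In case (i), $\omega$ is a unit and the form $v\wedge j(\omega)v$ on the stable lattice $\Lambda$ is irreducible modulo $p$. By Lemma \ref{fixed}, the locus consists of two disjoint sections, given by the eigenlines of $j$.

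In case (ii), let $\varpi$ be a uniformizer of $k_p$, with trace $a$ and norm $n$. Our locus is the fixed point scheme of $1+j(\varpi)$. A stable lattice has a basis $e_1$, $e_2=j(\varpi)e_1$. For $v=Te_1+e_2$, the form $v\wedge j(\varpi)v$ is the Eisenstein polynomial $T^2+aT+n$. Its only root modulo $p$ is rational, so the node is the only $\F$-point of the locus. The locus is therefore $\Spf S$ for a finite local $W$-algebra $S$, and $S[1/p]$ is the field $W_\Q[T]/(T^2+aT+n)$. The reduced quotient of $S$ is its image in this field. Both $T$ and $T'=p/T$ are uniformizers there, which proves (ii).

On each component in (i) or (ii), the geometric generic fibre of $X[\Pi]$ is a line over $\mathcal O_{B,p}/\Pi$. So $o_k$ acts on it through some $\nu$, and by flatness acts on $X[\Pi]$ through $\nu$. In case (ii) there is only one $\nu$. In case (i), conjugation on $\Lambda\simeq o_{k,p}$ defines $\gamma\in GL(\Lambda)$ with $\gamma^{-1}j(a)\gamma=j(a')$. This element exchanges the two sections, so they carry the two different homomorphisms $\nu$.
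\end{proof}

\subsection{The structure of the isogeny locus}

For $r\ge0$, let $\T_r\subset\D\times_W\D$ be the locus of pairs $(X,\rho)$, $(X',\rho')$ such that
\[
f_r=(\rho')^{-1}\,\Pi^r\rho
\]
lifts to a homomorphism $X\to X'$. Then $\T_0$ is the diagonal and $\T_r\subset\T_{r+1}$. By \eqref{action}, if $r=\ord_p\det g\ge0$, then
\begin{equation}\label{graph}
Z(g)\text{ is the pullback of }\T_r\text{ along }x\mapsto(gx,x).
\end{equation}

\begin{lemma}\label{flat}
Let $S$ be a non-zero $p$-torsion-free quotient of a completed local ring of $\T_r$. Then $\Spf S$ is contained in the diagonal.
\end{lemma}

\begin{proof}
Over $S$, the kernel of $f_r$ is an $\OB$-stable finite flat subgroup of order $p^{2r}$. At a geometric point of $\Spec S[1/p]$ the Tate module is free of rank one over $\mathcal O_{B,p}$, so the only such subgroup is $X[\Pi^r]$. Thus $\ker f_r$ and $X[\Pi^r]$ agree over $S[1/p]$, where they are \'etale. By flatness they agree over $S$. Hence $f_0=f_r\Pi^{-r}$ is an isomorphism.
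\end{proof}

\begin{theorem}\label{Tthm}
Let $x,x'\in\D(\F)$, with $x'$ an ordinary point of $\PP_{\Lambda'}$. For each component $\PP_\Lambda$ through $x$, let $T_\Lambda$ be a local equation for it at $x$. Then the ideal $I_r$ of $\T_r$ in the completed local ring $R$ at $(x,x')$ is
\[
I_r=I_0\cdot\prod_{\PP_\Lambda\ni x}T_\Lambda^{\,\la r-d(\Lambda,\Lambda')\ra}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: $I_r$ is principal.} We may assume that $I_r$ lies in the maximal ideal $\mathfrak m$. For large $n$, the Artin--Rees lemma shows that the image of $I_r$ in $R_1=R/(\mathfrak mI_r+\mathfrak m^n)$ is $J=I_r/\mathfrak mI_r$. We apply Grothendieck--Messing theory \cite{Mes} to the square zero ideal $J$, with trivial divided powers. It attaches to $f_r$ an $\F$-linear obstruction
\[
\alpha\colon\Fil(X_x)\to\Lie(X_{x'})\otimes_\F J .
\]
For a subspace $J'\subset J$, the map $f_r$ lifts to $R_1/J'$ if and only if $\alpha$ vanishes modulo $J'$. By the definition of $I_r$, the matrix entries of $\alpha$ therefore span $J$.

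The map $\alpha$ has degree $r$ for the gradings, so it has at most two non-zero entries. It also commutes with $\Pi$. As $x'$ is ordinary, \eqref{crit} shows that $\Pi$ is injective on one of the two graded pieces of $\Lie(X_{x'})$. So one entry is a multiple of the other. Hence $\dim J\le1$, and $I_r$ is principal by Nakayama's lemma.

\emph{Step 2: reduction to multiplicities.} The ring $R$ is a power series ring over $\widehat{\mathcal O}_{\D,x}$, so it is regular and factorial. The ideal $I_0$ is either $R$ or a principal prime ideal not containing $p$. By Lemma \ref{flat}, we have $I_rR[1/p]\cap R=I_0$. Therefore
\[
I_r=I_0\prod T_\Lambda^{\,m_r(\Lambda,\Lambda')}
\]
for certain exponents. The exponent $m_r(\Lambda,\Lambda')$ is the order of the coherent ideal of $\T_r$ at the generic point of $\PP_\Lambda\times\PP_{\Lambda'}$. It can thus be computed at any pair of ordinary points of these two components. Fix $\Lambda,\Lambda'$, and write $d=d(\Lambda,\Lambda')$ and $m_r=m_r(\Lambda,\Lambda')$. Clearly $m_0=0$ and $m_r\le m_{r+1}$.

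\emph{Step 3: $r=d+2n$ with $n\ge0$.} We may assume $r>0$. In a suitable basis of $\Lambda'$, the element
\[
g=p^n\begin{pmatrix}0&1\\p^d&0\end{pmatrix}
\]
carries $\Lambda'$ to a multiple of $\Lambda$. It has $\ord_p\det g=r$, and $1+g$ has unit determinant. The form $v\wedge gv$ is $p^n$ times a primitive form, so $Z(g)$ has multiplicity $n$ along $\PP_{\Lambda'}$ by Lemma \ref{fixed}. Choose an ordinary point $x'$ of $\PP_{\Lambda'}$ with $gx'\ne x'$. At $(gx',x')$ we have $I_r=(p^{m_r})$, so \eqref{graph} gives $m_r=n$. In particular $m_d=0$, and hence $m_r=0$ for all $r\le d$.

\emph{Step 4: $r-d$ odd and positive.} Take $x$ and $x'$ ordinary, with chains $(L_n)$ and $(L'_n)$. Scale the lattices so that $\Lambda\subset\Lambda'$ with cyclic quotient of order $p^d$. If $L'_n=\Lambda'\otimes W$, then comparing volumes gives $L_{n+d}=\Lambda\otimes W$. Since $r>d$, we have
\[
L_{n+r}\subset L_{n+r-1}\subset L_{n+d}\subset L'_n\subset L'_{n-1}.
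\]
So $L_{i+r}\subset L'_i$ for all $i$. This says that $(x,x')$ lies on $\T_r$, and the obstruction $\alpha$ of Step 1 is defined.

Modulo $2$, the only critical index of $x$ is $n+d$, and the only one of $x'$ is $n$. By \eqref{crit}, the line $\Fil_{n+d}(X_x)$ generates $\Fil(X_x)$ under $\Pi$. The map $\alpha$ sends this line to $\Lie_{n+1}(X_{x'})\otimes J$, on which $\Pi$ is injective. Hence the entries of $\Pi\alpha$ also span $J$.

But $\Pi\alpha$ is the obstruction for $f_{r+1}=\Pi f_r$, so its entries lie in the image of $I_{r+1}$ in $J$. Nakayama's lemma gives $I_{r+1}=I_r$. By Step 3, $m_r=m_{r+1}=(r+1-d)/2$.
\end{proof}

\subsection{Multiplicities of the local cycles}

Let $Z'(g)\subset Z(g)$ be the locus where the lift of $g$ kills $X[\Pi]$. For $n\ge1$, every homomorphism $\Z_p[p^n\omega]\to\F_{p^2}$ kills $p^n\omega$. So $Z'(p^nj(\omega))$ is the local form of an oriented orthogonal cycle.

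\begin{corollary}\label{orthMult}
For $n\ge0$, the multiplicity of $\PP_\Lambda$ in $Z(p^nj(\omega))$ is $(n-c_j(\Lambda))_+$. For $n\ge1$, the same holds for $Z'(p^nj(\omega))$.
\end{corollary}

\begin{proof}
The first claim follows from Proposition \ref{CMlocus} if $n=0$, and from Lemma \ref{fixed} if $n\ge1$. For the second, put $g=p^nj(\omega)$ and $r=\ord_p\det g\ge2$. An endomorphism kills $X[\Pi]$ if and only if it is divisible by $\Pi$. So $Z'(g)$ is the pullback of $\T_{r-1}$ along $x\mapsto(gx,x)$. The distance $d=d(g\Lambda,\Lambda)$ has the parity of $r$, whence $\la r-1-d\ra=\la r-d\ra$. By Theorem \ref{Tthm}, $Z'(g)$ and $Z(g)$ agree on the ordinary locus.
\end{proof}

For a component $z$ of $H(j)$, define the \emph{local unitary cycle} $\T_r(z)=z\times_\D\T_r$. It is finite over $\D$ by the second projection.

\begin{corollary}\label{unMult}
Put $c=c_j(\Lambda')$.
\begin{enumerate}
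\item[(i)] If $p$ is inert, the multiplicity of $\PP_{\Lambda'}$ in each $\T_r(z_\nu)$ is $\la r-c\ra$.
\item[(ii)] If $p$ is ramified, its multiplicity in $\T_r(z_\nu)$ is $(r-c)_+$.
\item[(iii)] If $p$ is split, the sum of its multiplicities in all the $\T_r(z)$ is $2(r-c)_+$.
\end{enumerate}
\end{corollary}

\begin{proof}
Work at an ordinary point of $\PP_{\Lambda'}$ that is not on $z$, with completed local ring $W[[Y]]$. By Theorem \ref{Tthm}, the ring of $\T_r(z)$ over this point is $(\mathcal O_z/u)[[Y]]$, where $u$ is the restriction to $z$ of $\prod T_\Lambda^{\la r-d(\Lambda,\Lambda')\ra}$. So the multiplicity is the length of $\mathcal O_z/u$.

We now use \eqref{cond} and Proposition \ref{CMlocus}. In (i), the length is $\la r-c\ra$. In (ii), the two vertices of $\mathcal B_j$ are at distances $c$ and $c+1$ from $\Lambda'$, so the length is $\la r-c\ra+\la r-c-1\ra=(r-c)_+$. In (iii), we have $\mathcal O_z=\F$. An edge contributes $1$ if its nearer endpoint is at distance less than $r$ from $\Lambda'$, and $0$ otherwise. For each $i\ge0$, exactly two edges of the apartment have their nearer endpoint at distance $c+i$.
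\end{proof}

\section{Proof of the main theorem}

\subsection{Two formal Shimura lifts}\label{liftSec}

\begin{definition}
(i) Let $F=b(0)+\sum b(\oo,\mu)q^{|\mathrm{disc}\,\oo|}\mathfrak e_\mu$. For an orientation $\mu$ of $o_k$, set
\[
Sh_\mu(F)=\tfrac12L(0,\chi)\,b(0)+\sum_{m>0}\sum_{a|m}\chi(a)\,b(o_{m/a},\mu)\,q^m .
\]
(ii) Let $F=\sum_{n\ge0}b(n)q^n$. For $k=\Q(\sqrt{-t})$ with $t$ squarefree, set
\[
Sh_t(F)=\tfrac12L(0,\chi_{2D})\,b(0)+\sum_{m>0}\sum_{a|m}\chi_{2D}(a)\,b(tm^2/a^2)\,q^m .
\]
\end{definition}

Oriented orders for $D=1$ index the coefficients of Jacobi forms of index $N$, and (i) is then the formula for the lift of \cite{SZ} in weight $2$. The operator in (ii) is the Shimura lift for weight $3/2$, level $4D$ and trivial character, as in \cite[\S4.1]{San1}, with $q^m$ in place of $q^{tm}$. The series of Gauss sums that defines the constant term there has the value displayed above.\footnote{The closed form printed in \S4.3 of the arXiv version of \cite{San1} has $(2\ell^2+\ell-1)/\ell^2$ where we have the Euler factor $1-\chi(\ell)=2$. Corollary \ref{modular} confirms our value.}

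\subsection{Multiplicities of the global cycles}

Let $P$ be a prime divisor of $\CC$ that is either horizontal or lies over a prime $p|D$. In the first case, choose a complex point $x=(A,C)$ of $P$. In the second, choose an $\F$-point of $P$ at which the fibre is smooth. Let $\Emb(x)$ be the set of embeddings $j\colon k\to\End_{\OB}(A)_\Q$. Fix an orientation $\mu$ of $o_k$, and let $\nn$ be the kernel of its first component.

For $j\in\Emb(x)$, a prime $\ell$ other than the characteristic, and $r\ge0$, we define two numbers.
\begin{itemize}
\item $e_\ell(j,r)$ is $1$ if $j(\Z_\ell[\ell^r\omega])$ preserves $T_\ell A$ and acts on the $\ell$-part of $G$ through $\mu$. Otherwise it is $0$.
\item $n_\ell(j,r)$ is the number of sublattices $T_0\subset T_\ell A$ of index $\ell^{2r}$, stable under $\OB$ and $j(o_k)$, with the following property. If $\ell\nmid D$, the image of $\nn^{-1}T_0$ in $A[\ell^\infty]$ lies in $C$. If $\ell|D$, then $o_k$ acts on $\dd^{-1}T_0/T_0$ through $\mu$.
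\end{itemize}
If $P$ lies over $p$, we take $\X=A[p^\infty]$ as base point. Then $x_0=(\X,\mathrm{id})$ is an ordinary point of some $\PP_\Lambda$. With $c=c_j(\Lambda)$, we set
\[
e_p(j,r)=(r-c)_+,\qquad
n_p(j,r)=\begin{cases}\la r-c\ra,&p\text{ inert},\\(r-c)_+,&p\text{ ramified}.\end{cases}
\]

\begin{lemma}\label{count}
Whenever $n_\ell$ is defined, $n_\ell(j,r)=\sum_{i=0}^r\chi(\ell)^i\,e_\ell(j,r-i)$.
\end{lemma}

\begin{proof}
If $\ell$ is the characteristic, this is trivial in the ramified case and follows from \eqref{ceil} in the inert case. Assume from now on that it is not.

Suppose $\ell\nmid D$. Under Morita equivalence, $T_\ell A$ and $C$ correspond to lattices $L\subset L'$ in a free $k_\ell$-module of rank one, with $L'/L\simeq\Z_\ell/N$. Choose the generator $\omega$ in $\nn$. Then $N$ divides $\omega\omega'$, and $\nn^{-1}=\Z+\Z\,\omega'/N$. So $n_\ell(j,r)$ counts the $o_k$-stable sublattices of index $\ell^r$ in $L$ that are contained in
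\[
L^\circ=L\cap(\omega')^{-1}NL' .
\]
The lattice $L^\circ$ is itself $o_k$-stable. This follows from the quadratic equation for $\omega'$, since $NL\subset NL'\subset L$ and $N|\omega\omega'$.

We claim that $L/L^\circ$ is cyclic. Otherwise $L^\circ\subset\ell L$. This forces $(\omega')^{-1}NL'\subset\ell L$, because a vector outside $\ell L$ has a $\Z_\ell$-multiple in $L\setminus\ell L$. But $(\omega')^{-1}NL'$ has volume at least that of $L$, again because $N|\omega\omega'$. This contradiction proves the claim.

Let $\ell^c$ be the order of $L/L^\circ$. Then $n_\ell(j,r)$ is the number of ideals of index $\ell^{r-c}$ in $o_{k,\ell}$, which is $\sum_{0\le i\le r-c}\chi(\ell)^i$. On the other hand, $e_\ell(j,r)=1$ means that $\ell^r\omega L'\subset L$. Take an alternating form for which $L$ is self-dual. The dual of $L'$ is $NL'$ and the adjoint of $\omega$ is $\omega'$, so the condition becomes $\ell^r\omega'L\subset NL'$. This says that $\ell^r$ kills $L/L^\circ$, that is, $r\ge c$. The formula follows.

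Now suppose $\ell|D$. Then $\End_{\OB}(T_\ell A)$ is the maximal order of a division algebra. So $\ell$ does not split in $k$, and $j(o_k)$ preserves $T_\ell A$. Let $\delta=e_\ell(j,0)$; note that $e_\ell(j,r)=1$ for $r\ge1$. The only candidate for $T_0$ is $\dd^rT_\ell A$, and its orientation is that of $T_\ell A$ composed with the $r$-th power of the Frobenius. If $\ell$ ramifies, both sides of the formula are $1$. If $\ell$ is inert, both are $\delta$ for even $r$, and $1-\delta$ for odd $r$.
\end{proof}

\begin{proposition}\label{multProp}
We have
\begin{align}
\mult_P\Zed^o(o_f,\mu)&=\sum_{j\in\Emb(x)}\prod_\ell e_\ell(j,\ord_\ell f),\label{m1}\\
\mult_P\Zed(m,\phi,\nn)&=\sum_{j\in\Emb(x)}\prod_\ell n_\ell(j,\ord_\ell m),\label{m2}
\end{align}
where in the second formula $\mu$ is attached to $(\phi,\nn)$.

For $N=1$ and any $k$, the same formulas give the multiplicities of $\Zed^o(o_f)$ and $\U(m)$, after two changes. The factors at primes $\ell|D$ other than the characteristic are replaced by $1$. In characteristic $p$, the factor $n_p(j,r)$ is replaced by
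\begin{equation}\label{nstar}
2\la r-c\ra,\qquad(r-c)_+,\qquad2(r-c)_+
\end{equation}
when $p$ is inert, ramified or split, respectively.
\end{proposition}

\begin{proof}
Suppose first that $P$ is horizontal. By Proposition \ref{basic}, each multiplicity is the number of points in the fibre over $x$. This gives \eqref{m1}. By \eqref{fibreProd} and Proposition \ref{serre}, a point of the unitary cycle over $x$ is an isogeny $y\colon A_0\to A$ with $(A_0,C_0,j_0)$ in $\M_\mu$. It determines $j=yj_0y^{-1}$ and the lattices $y(T_\ell A_0)$, and is determined by them, since $C_0=A_0[\nn]$. The lattices that occur are those counted by $n_\ell$. This gives \eqref{m2}.

Now let $P$ lie over $p$. The Serre--Tate theorem identifies $\widehat{\mathcal O}_{\CC,x}$ with $\widehat{\mathcal O}_{\D,x_0}\simeq W[[Y]]$. The pullback of each of our stacks to this ring is the disjoint union of the deformation spaces of its points over $x$. So we must add up the lengths of these spaces at the prime $(p)$. Conditions at primes $\ell\ne p$ are unaffected by deformation.

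For the orthogonal cycle, put $n=\ord_pf$, and take $j$ satisfying the conditions away from $p$. If $n\ge1$, its contribution is the germ at $x_0$ of $Z'(p^nj(\omega))$, which may be empty. If $n=0$, it is a closed subscheme of the germ of $Z(j(\omega))$. So \eqref{m1} follows from Corollary \ref{orthMult}.

For the unitary cycle, consider first the completed local rings of $\M_\mu$ at $\F$-points. They are the maximal $p$-torsion-free quotients of those of $\Zed^o(o_k,\mu)^\sharp$. By Serre--Tate and Proposition \ref{CMlocus}, they are the discrete valuation rings of the components $z_\nu$, with $\nu$ the $p$-component $\mu_p$ of $\mu$. Thus $\M_\mu$ is normal over $\Z_{(p)}$. Since $\E$ is flat, the finite morphism of Proposition \ref{serre} is an isomorphism over $\Z_{(p)}$. We may therefore work with $\M_\mu\times_\CC\HH(m)$.

Let $r=\ord_pm$. A point $y\colon A_0\to A$ of this stack over $x$ gives an embedding $j=yj_0y^{-1}$, lattices $y(T_\ell A_0)$ for $\ell\ne p$, and a point
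\begin{equation}\label{x1}
x_1=\big(A_0[p^\infty],\ \iota\circ\mathrm{Ad}\,\Pi^r,\ \Pi^{-r}y\big)\in\D(\F).
\end{equation}
On $p$-divisible groups, $y$ is the map $f_r$ for the pair $(x_1,x_0)$. Twisting $\iota$ changes the orientation by the $r$-th power of the Frobenius. So $x_1$ is the closed point of the component $z_\nu$ of $H(j)$ with $\nu=\mu_p^{p^r}$, and the deformation space of $y$ is the germ of $\T_r(z_\nu)$ at $(x_1,x_0)$.

Conversely, take $j$ and lattices as counted by the $n_\ell$ for $\ell\neq p$. If this germ is non-empty, then these lattices and the isogeny $f_r$ define a unique point $y$ over $x$. Hence \eqref{m2} follows from Corollary \ref{unMult}.

For $\Zed^o(o_f)$ and $\U(m)$ the argument is the same, with the orientation conditions omitted. We use $Z$ in place of $Z'$. By excellence, the completed local rings of $\M$ are the reduced quotients of those of $\Zed^o(o_k)^\sharp$, so we sum over all components $z$ of $H(j)$. Corollary \ref{unMult} then gives \eqref{nstar}.
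\end{proof}

All terms in these sums are non-negative integers, so only finitely many are non-zero. For $N=1$, summing \eqref{m1} over the orientations of $o_f$ gives
\[
\Zed^o(o_f)=\sum_\mu\Zed^o(o_f,\mu),
\]
as asserted in the introduction. Indeed, at a prime $\ell|D$ other than the characteristic, exactly one local orientation contributes. At the characteristic $p$, either $p|f$ and the local orientation is unique, or $e_p=0$.

\subsection{The lifting formulas and applications}

\begin{theorem}\label{mainA}
Let $\mu$ be the orientation attached to $(\phi,\nn)$. Then $Sh_\mu(\vec\Phi^o)=\Phi_{\phi,\nn}$.
\end{theorem}

\begin{proof}
The constant terms agree because $L(0,\chi)=2h/w$. For the other coefficients, Proposition \ref{basic} reduces us to the prime divisors $P$ considered above. For each $j\in\Emb(x)$, Lemma \ref{count} gives
\begin{equation}\label{conv}
\prod_\ell n_\ell(j,\ord_\ell m)=\sum_{a|m}\chi(a)\prod_\ell e_\ell\big(j,\ord_\ell(m/a)\big).
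\end{equation}
Sum over $j$ and apply Proposition \ref{multProp}.
\end{proof}

\begin{theorem}\label{mainB}
Let $N=1$. For every imaginary quadratic field $k$ and every $m>0$,
\begin{equation}\label{scalar}
\U(m)+\U(m^*)=2^{1+s}\sum_{a|m}\chi_D(a)\,\Zed^o(o_{m/a}).
\end{equation}
Moreover, part (b) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Fix $P$ and $j\in\Emb(x)$, and compare the contributions of $j$ in Proposition \ref{multProp}. At primes $\ell\nmid D$, the integers $m$ and $m^*$ have the same valuation, and the factors on the two sides match by Lemma \ref{count}. The primes $\ell|D$ other than the characteristic contribute $1$. None of them splits in $k$, since $j$ exists. In particular $s=0$ if $P$ is horizontal, and this case is done.

Let $P$ lie over $p$, and put $r=\ord_pm$. The factor at $p$ on the right is $2^{1+s}(r-c)_+$, where $s=1$ if $p$ splits and $s=0$ otherwise. If $p$ is ramified or split, then $\ord_pm^*=r$, and \eqref{nstar} gives the same factor on the left. If $p$ is inert and $r\ge1$, the left side gives $2\la r-c\ra+2\la r-1-c\ra=2(r-c)_+$. If $p$ is inert and $r=0$, both sides vanish. This proves \eqref{scalar}.

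Thus the $m$-th coefficient of $\Phi^u$ is $b(m)=\sum_{a|m}\chi_D(a)\Zed^o(o_{m/a})$. If $t\equiv1,2\pmod4$, then $\Zed^o(tf^2)=\Zed^o(o_f)$ and $\chi_{2D}=\chi_D$, so $Sh_t(\Phi^o)=\Phi^u$. If $t\equiv3\pmod4$, then $\Zed^o(tf^2)=\Zed^o(o_{2f})$. Separating the odd and even divisors of $2m$ gives
\[
b(2m)=\sum_{a|m}\chi_{2D}(a)\,\Zed^o(tm^2/a^2)+\chi_D(2)\,b(m).
\]
The constant terms agree as well, since $L(0,\chi_{2D})=(1-\chi_D(2))L(0,\chi_D)$.

Finally, let $s=0$. There are $\prod_{p|D}(1-\chi(p))$ orientations of $o_k$, and $h$ times as many classes $[\phi]$ \cite[Corollaire III.5.12]{Vig}. For $p|D$, conjugation by an element of $\OB$ of reduced norm $\pm p$ permutes the classes. It changes the orientation by the Frobenius at $p$ and nowhere else. So each orientation comes from exactly $h$ classes. Summing \eqref{m2} over the orientations gives the multiplicity of $\U(m)$. Hence $\sum_{[\phi]}\Zed(m,\phi)=h\,\U(m)$.
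\end{proof}

\begin{remark}
Both changes to the formula of \cite{San1} are necessary. Suppose that $p|D$ and that no prime dividing $D/p$ splits in $k$. For $P$ over $p$, the algebra $\End_{\OB}(A)_\Q$ is definite of discriminant $D/p$, so it admits an embedding $j$ of $k$. We can choose $m$ so that all factors $n_\ell(j,\ord_\ell m)$ with $\ell\nmid D$ are positive and $\ord_pm>c$.

If $p$ splits, the right side of \eqref{scalar} is then a non-zero vertical divisor, although there are no embeddings $\phi$. If $p$ ramifies, then $\U(m^*/p)$ has strictly smaller multiplicity along $P$ than $\U(m^*)$. So $\gcd(m,D^-)$ cannot be replaced by $\gcd(m,D)$. $\diamond$
\end{remark}

Our first application shows that $Sh_\mu$ does produce a modular form. We follow the method of \cite[Chapter 4]{KRY}, treating the generic fibre and the vertical components separately.

\begin{corollary}\label{modular}
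Let $N=1$. For every embedding $\phi$, the series $\Phi_\phi=Sh_\mu(\vec\Phi^o)$ is a modular form of weight $2$ for $\Gamma_0(D)$ with values in $CH^1(\CC_B)\otimes\Q$.
\end{corollary}

\begin{proof}
Suppose a class is trivial on the generic fibre and has degree zero on every component of the fibres at $p|D$. By Zariski's lemma it is a combination of whole fibres, and hence is zero. So it suffices to prove modularity on the generic fibre and after taking degrees on such components.

On the generic fibre, $\Zed(m,\phi)=T(m)\Zed(1,\phi)$, where $T(m)$ is the Hecke correspondence defined by $\HH(m)$. The stack degrees of $\Zed(1,\phi)$ and $K$ are $2h/w$ and $\frac1{12}\prod_{p|D}(p-1)$. Write
\[
\Zed(1,\phi)=\frac{2h}{w\deg K}\,K+\xi,\qquad\deg\xi=0 .
\]
By the Jacquet--Langlands correspondence \cite{JL}, the $T(m)$ act on the Jacobian through the Hecke algebra of $S_2(\Gamma_0(D))^{\mathrm{new}}$, with $T(p)$ corresponding to $U_p$ for $p|D$. So $\sum T(m)\xi\,q^m$ is a cusp form. Since the correspondences are \'etale, $T(m)K=\sigma(m)K$, where $\sigma(m)=\sum_{a|m,\,(a,D)=1}a$. The series $-\frac12\deg K+\sum\sigma(m)q^m$ is an Eisenstein series of weight $2$ and level $D$. This gives modularity on the generic fibre, with constant term $-(h/w)K$.

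Now fix a component over $p|D$, with $x=A$, $x_0$ and $\PP_\Lambda$ as above, and pull back along the $p$-adic uniformization map $\D\to\CC_B$ \cite[Chapter III]{BC}. The cycle $\Zed(m,\phi)$ becomes $w^{-1}\sum_{E,y}\T_r(z_y)$, where $r=\ord_pm$. Here $E$ runs over $\E(\F)$, and $y$ over the elements of degree $m^2$ in $\Hom_{\OB}(A_E,A)[1/p]$. The component $z_y$ is the one through the point \eqref{x1}, with $A_0=A_E$. By Lemma \ref{flat} and the proof of Corollary \ref{unMult}, we have an equality of divisors
\[
\T_r(z)=z+\sum_{\PP_{\Lambda''}\cap z\ne\emptyset}\ \sum_{\Lambda'}\la r-d(\Lambda'',\Lambda')\ra\,\PP_{\Lambda'} .
\]
Recall that $\PP_\Lambda^2=-(p+1)$. Put $d=d(\Lambda'',\Lambda)$. The contribution of $\Lambda''$ to the degree on $\PP_\Lambda$ is
\[
\la r-d+1\ra+p\la r-d-1\ra-(p+1)\la r-d\ra
\]
if $d>0$, and $1+(p+1)(\la r-1\ra-\la r\ra)$ if $d=0$. In both cases it vanishes for $d>r$. For $d\le r$, it equals $1$ if $r-d$ is even and $-p$ if $r-d$ is odd.

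Let $L_n=\Lambda\otimes W$ in the chain of $x_0$, and let $(L_i^E)$ be the chain of $A_E[p^\infty]$ in its own isocrystal. The vertices $\Lambda''$ are given by the lattices $yL_i^E$, where $i\in\{n,n-1\}$ is critical for $A_E$. Comparing volumes shows that $r-d\equiv n-i\pmod 2$, and that $d\le r$ if and only if $yL_i^E\subset L_n$. Hence the degrees of the $\Zed(m,\phi)$ on $\PP_\Lambda$ are the non-constant coefficients of
\[
\frac1w\sum_{(E,i)}(-p)^{n-i}\,\theta_{E,i}.
\]
Here $\theta_{E,i}$ is the theta series of $\{y\in\Hom_{\OB}(A_E,A)[1/p]:yL_i^E\subset L_n\}$, with the positive definite quadratic form $\sqrt{\deg y}$. Both surfaces are supersingular. So, up to unit scalings, this lattice is $(\mathcal O_{B,\ell},\mathrm{Nrd})$ at $\ell\ne p$ and $(M_2(\Z_p),p^{n-i}\det)$ at $p$. It has square discriminant and level dividing $D$, whence $\theta_{E,i}\in M_2(\Gamma_0(D))$.

By Proposition \ref{CMlocus}, there are $2h$ pairs $(E,i)$ in both the inert and the ramified case. The Frobenius twist on $\E(\F)$ exchanges the two parities of $i$, so each parity occurs $h$ times. The constant term is therefore $(h/w)(1-p)$. This is the degree of $-(h/w)K$ on $\PP_\Lambda$, since $K\cdot\PP_\Lambda=p-1$ by adjunction.
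\end{proof}

Our second application concerns Green functions; the level $N$ is again arbitrary. Let $x=(A,C)\in\CC(\C)$, let $H=H_1(A,\Z)$, and let $I$ be the complex structure on $H_\R$. We now allow all embeddings $j\colon k\to\End_B(H_\Q)$, holomorphic or not. The numbers $e_\ell$ and $n_\ell$ still make sense, and \eqref{conv} holds with the same proof. Put
\[
\kappa_j=\frac{|\mathrm{Trd}(I\,j(\sqrt{d_k}))|}{2\sqrt{|d_k|}}\ \ge1,\qquad\beta_1(x)=\int_1^\infty e^{-xv}\,\frac{dv}v .
\]
Thus $\kappa_j$ is the hyperbolic cosine of the distance from $I$ to the fixed point of $j$ in the same half-plane. For $u,\eta>0$ and $m\ne0$, the Green functions of Kudla's type (cf.\ \cite[\S3.5]{KRY} and \cite{San2}) are
\begin{align*}
Gr^o(o_f,\mu;u)&=\sum_j\prod_\ell e_\ell(j,\ord_\ell f)\cdot\beta_1\big(\pi u^2(\kappa_j^2-1)\big),\\
Gr(m,\phi,\nn;\eta)&=\sum_j\prod_\ell n_\ell(j,\ord_\ell m)\cdot\beta_1\big(2\pi\eta(|m|\kappa_j-m)\big).
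\end{align*}
For the coefficient of $q^n$ in \cite{KRY}, the parameter is $u^2=4n\,\mathrm{Im}(\tau)$. By Proposition \ref{serre}, the second sum runs over the $o_k$-linear maps $H_1(E,\Z)\to H$ of norm $m$ that respect the level structure. The quantity $|m|\kappa_j$ is the majorant at $x$ of such a map.

Let $\widehat\Zed^o$ and $\widehat\Zed$ denote the cycles equipped with these functions, where $\Zed(m,\phi,\nn)=0$ for $m<0$. With $\epsilon=\mathrm{sgn}(m)$ and $b=|m|\eta$, define a signed measure on $(0,\infty)$ by
\[
d\lambda_{m,\eta}(u)=(\epsilon+bu^{-2})\,e^{-\pi(\epsilon u-b/u)^2}\,du .
\]
Integration against such measures is how the theta lift acts on Fourier coefficients that depend on $\mathrm{Im}(\tau)$, cf.\ \cite[Theorem 7.1]{Bor} and \cite{San2}. We use this only as motivation.

\begin{corollary}
For all $m\ne0$ and $\eta>0$, there is an equality of arithmetic divisors
\[
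\widehat\Zed(m,\phi,\nn;\eta)=\sum_{0<a|m}\chi(a)\int_0^\infty\widehat\Zed^o(o_{|m|/a},\mu;u)\,d\lambda_{m,\eta}(u).
\]
\end{corollary}

\begin{proof}
For $\kappa\ge1$, the formula $\int_0^\infty e^{-\pi(\kappa^2u^2+b^2/u^2)}du=e^{-2\pi\kappa b}/2\kappa$, together with its transform under $u\mapsto1/u$, gives
\[
\int_0^\infty e^{-\pi u^2(\kappa^2-1)}\,d\lambda_{m,\eta}(u)=\frac{\kappa+\epsilon}{2\kappa}\,e^{-2\pi b(\kappa-\epsilon)} .
\]
Taking $\kappa=1$, we see that the total mass is $1$ for $m>0$ and $0$ for $m<0$. So the divisors agree, by Theorem \ref{mainA}. For $\kappa>1$ we deduce that
\[
\int_0^\infty\beta_1\big(\pi u^2(\kappa^2-1)\big)\,d\lambda_{m,\eta}(u)=\beta_1\big(2\pi b(\kappa-\epsilon)\big).
\]
Indeed, both sides tend to $0$ as $\kappa\to\infty$, and both have derivative $-e^{-2\pi b(\kappa-\epsilon)}/(\kappa-\epsilon)$.

Take $x$ outside the orthogonal cycles involved, multiply by \eqref{conv}, and sum over $j$. The sum may be exchanged with the integral, because $|d\lambda_{m,\eta}|\le d\lambda_{|m|,\eta}$ and the number of contributing $j$ with $\kappa_j\le\kappa$ grows polynomially in $\kappa$. This gives the identity of Green functions.
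\end{proof}

\small
\begin{thebibliography}{BHKRY}
\bibitem[Bor]{Bor} R. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}. Invent. Math. \textbf{132} (1998), 491--562.
\bibitem[BC]{BC} J.-F. Boutot and H. Carayol, \emph{Uniformisation $p$-adique des courbes de Shimura: les th\'eor\`emes de \v Cerednik et de Drinfeld}. Ast\'erisque \textbf{196--197} (1991), 45--158.
\bibitem[BHKRY]{BHKRY} J. Bruinier, B. Howard, S. Kudla, M. Rapoport and T. Yang, \emph{Modularity of generating series of divisors on unitary Shimura varieties}. Ast\'erisque \textbf{421} (2020).
\bibitem[Gro]{Gro} B. Gross, \emph{On canonical and quasi-canonical liftings}. Invent. Math. \textbf{84} (1986), 321--326.
\bibitem[GKZ]{GKZ} B. Gross, W. Kohnen and D. Zagier, \emph{Heegner points and derivatives of $L$-series II}. Math. Ann. \textbf{278} (1987), 497--562.
\bibitem[HSY1]{HSY1} Q. He, Y. Shi and T. Yang, \emph{The Kudla--Rapoport conjecture at a ramified prime for $U(1,1)$}. arXiv:2011.01356.
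\bibitem[HSY2]{HSY2} Q. He, Y. Shi and T. Yang, \emph{Pullback of arithmetic theta series and its modularity for unitary Shimura curves}. arXiv:2403.04566.
\bibitem[HZ]{HZ} Q. He and B. Zhu, \emph{Kudla--Rapoport conjecture for the product of Drinfeld spaces}. arXiv:2612.03101.
\bibitem[JL]{JL} H. Jacquet and R. Langlands, Automorphic Forms on $GL(2)$. Lecture Notes in Mathematics \textbf{114}, Springer, 1970.
\bibitem[KR1]{KR1} S. Kudla and M. Rapoport, \emph{Height pairings on Shimura curves and $p$-adic uniformization}. Invent. Math. \textbf{142} (2000), 153--223.
\bibitem[KR2]{KR2} S. Kudla and M. Rapoport, \emph{Special cycles on unitary Shimura varieties II: global theory}. J. Reine Angew. Math. \textbf{697} (2014), 91--157.
\bibitem[KRY]{KRY} S. Kudla, M. Rapoport and T. Yang, Modular Forms and Special Cycles on Shimura Curves. Annals of Mathematics Studies \textbf{161}, Princeton, 2006.
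\bibitem[Mes]{Mes} W. Messing, The Crystals Associated to Barsotti--Tate Groups. Lecture Notes in Mathematics \textbf{264}, Springer, 1972.
\bibitem[Phi]{Phi} A. Phillips, \emph{The Gross--Zagier formula on singular moduli for Shimura curves}. arXiv:2509.11553.
\bibitem[Qiu]{Qiu} C. Qiu, \emph{Modularity of arithmetic special divisors for unitary Shimura varieties} (with an appendix by Y. Xu). arXiv:2204.13457.
\bibitem[RZ]{RZ} M. Rapoport and Th. Zink, Period Spaces for $p$-divisible Groups. Annals of Mathematics Studies \textbf{141}, Princeton, 1996.
\bibitem[Rib]{Rib} K. Ribet, \emph{Bimodules and abelian surfaces}. Adv. Stud. Pure Math. \textbf{17} (1989), 359--407.
\bibitem[San1]{San1} S. Sankaran, \emph{Unitary cycles on Shimura curves and the Shimura lift I}. Doc. Math. \textbf{18} (2013), 1403--1464. arXiv:1302.4650.
\bibitem[San2]{San2} S. Sankaran, \emph{Unitary cycles on Shimura curves and the Shimura lift II}. Compos. Math. \textbf{150} (2014). arXiv:1309.2083.
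\bibitem[SZ]{SZ} N.-P. Skoruppa and D. Zagier, \emph{Jacobi forms and a certain space of modular forms}. Invent. Math. \textbf{94} (1988), 113--146.
\bibitem[Vig]{Vig} M.-F. Vign\'eras, Arithm\'etique des Alg\`ebres de Quaternions. Lecture Notes in Mathematics \textbf{800}, Springer, 1980.
\end{thebibliography}
\end{document}
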